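# Functional central limit theorem for stationary stable processes generated by nonsingular Bernoulli flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a functional central limit theorem for stationary symmetric $\alpha$-stable processes generated by shifts of product measures with regularly varying marginals. These include conservative flows of type III, which preserve no equivalent $\sigma$-finite measure and are out of reach of Darling–Kac theory. The limits form a new family of self-similar stable processes with stationary increments, built from multiplicative chaos. The Mittag–Leffler fractional stable motion is one member of the family. For $\alpha>1$ we obtain the complete phase diagram, in which the only other limit is the Lévy motion. For $\alpha\le1$ there is also a frozen range, where we find the growth exponent. We also prove a Darling–Kac theorem for the Hurewicz sums of these flows.

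## 1. Introduction

Let $(X_n)$ be a stationary sequence and $S_n=X_1+\dots+X_n$. A functional central limit theorem has the form
$$c_n^{-1}S_{\lfloor n\cdot\rfloor}\Rightarrow Y .$$
The limit is self-similar with stationary increments (Lamperti, 1962), and it reflects the tails and the memory of the sequence. For a symmetric $\alpha$-stable (S$\alpha$S) sequence, $0<\alpha<2$, only the memory varies. Rosiński (1995) showed that, up to a cocycle of signs, every such sequence can be written as
$$X_n=\int f\circ T^n\,\Big(\frac{dm\circ T^n}{dm}\Big)^{1/\alpha}dM, \tag{1.1}$$
where $T$ is a nonsingular map and $M$ is an S$\alpha$S random measure with control measure $m$. A basic problem is to read the limit theorem off the flow $(T^n)$.

The partial maxima grow at the i.i.d. rate exactly when the flow has a dissipative part (Samorodnitsky, 2004). Stojanovic and Samorodnitsky (2026) give a recent account of such phase transitions. For the partial sums, Owada and Samorodnitsky (2015) treated conservative flows with a Darling–Kac set and discovered the Mittag–Leffler fractional stable motion. Jung, Owada and Samorodnitsky (2017) treated kernels of mean zero, and Bai, Owada and Wang (2020) treated multiple integrals.

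In these three papers $T$ preserves $m$, so the Radon–Nikodym factor in (1.1) is absent. For a flow of type III the factor cannot be removed. We know of no earlier limit theorem for partial sums that identifies the effect of such a flow.

We solve this problem for Bernoulli shifts with regularly varying marginals. The simplest case is a sequence of independent coins whose $k$th coin has success probability $\frac12+\frac{\gamma}{2\sqrt k}$ for large $k>0$ and is fair for $k\le0$. The shift is conservative, of type III$_1$, if $0<\gamma^2<2$. It is dissipative if $\gamma^2>2$. For $f=1$ our results are as follows.

| Range | Order of $S_n$ | Limit |
|---|---|---|
| $\gamma^2<2\min(\alpha,\alpha^2)$ | $n^{H}$, $H=1-\frac{\gamma^2(\alpha-1)}{2\alpha^2}$ | stable integral of Gaussian multiplicative chaos |
| $\alpha>1$, $\gamma^2=2\alpha$ | $(n\log n)^{1/\alpha}$ | Lévy motion |
| $\gamma^2>2\max(1,\alpha)$ | $n^{1/\alpha}$ | Lévy motion |
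| $\alpha\le1$, $2\alpha^2\le\gamma^2\le2$ | $n^{(\sqrt2\gamma-\gamma^2/2)/\alpha+o(1)}$ | not identified here |

In general the single memory parameter of Darling–Kac theory is replaced by a convex function $\psi$ of Lévy–Khintchine type, and $H=1+\psi(1/\alpha)$. The coins give a quadratic $\psi$. Random cutouts give a linear $\psi$ and recover the Mittag–Leffler fractional stable motion. That process thus belongs to an infinite-dimensional family of limits.

Multiplicative chaos is due to Kahane (1985), and its log-infinitely divisible forms to Barral and Mandelbrot (2002) and Bacry and Muzy (2003). Chaos of non-Gaussian fields was studied by Junnila (2020) and Basu Roy Chowdhury and Ganguly (2025), among others. Our moment estimate adapts the size-biasing method of Kahane and Peyrière (1976). The change of root used below is familiar from Dieker and Yakir (2014). Deriving a Lévy limit from asymptotic additivity parallels Dabrowski and Jakubowski (1994).

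Section 2 gives the setup, Section 3 the limiting process, and Section 4 the ergodic-theoretical notions. The main theorem and examples are in Section 5. Section 6 contains the distributional results, including the Darling–Kac theorem. The main theorem is proved in Section 7.

## 2. The setup

Let $(S,\lambda)$ be a standard probability space. Let $g_i$, $i\in\mathbb Z$, be probability densities with respect to $\lambda$, each with finite moments of all orders. On $S^{\mathbb Z}$ let $(Tx)_j=x_{j+1}$, and put
$$\mu_n=\bigotimes_{j\in\mathbb Z}g_{n-j}\,\lambda,\qquad \mu=\mu_0 .$$
Then $\mu_n=\mu\circ T^n$. We call the indices $j$ *sites*.

Write $p=1/\alpha$ and $f_k=f\circ T^k$. Let $m$ be a $\sigma$-finite measure dominating all the $\mu_n$, and let $w_n=d\mu_n/dm$. We study
$$X_n=\int f_n\,w_n^{p}\,dM, \tag{2.1}$$
where $M$ is S$\alpha$S with control measure $m$. Thus
$$-\log E\exp\Big(i\sum h_kX_k\Big)=\int\Big|\sum h_kf_kw_k^p\Big|^\alpha dm. \tag{2.2}$$
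The integrand is homogeneous of degree one in $(w_k)$. Hence (2.2) can be computed with any measure that dominates the $\mu_k$ involved. In particular, $(X_n)$ is stationary.

The kernel $f$ is assumed *quasi-local*: it is a uniform limit of bounded measurable functions of finitely many sites. If $S$ is compact, every continuous function qualifies.

We make three assumptions. The first is regular variation of the marginals.

**(A)** For all $N\ge1$, $u\in(\mathbb R\setminus\{0\})^N$ and $s\in(0,\infty)^N$ there is a finite $\Psi(u;s)$ such that
$$n\Big(\int\prod_{i=1}^N g_{k_i(n)}^{s_i}\,d\lambda-1\Big)\to\Psi(u;s)\qquad\text{whenever } k_i(n)/n\to u_i \text{ for all } i.$$

Since all such sequences are allowed, the convergence is locally uniform in $u$. Moreover, $\Psi$ is continuous and homogeneous of degree $-1$ in $u$. Put $\psi_\pm(q)=\Psi(\pm1;q)$ and $\psi=\psi_++\psi_-$.

**(B)** For some $C,\delta>0$ and all $|i|\ge2n\ge2$,
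$$\int\max_{|k|\le n}\big(\sqrt{g_{i+k}}-\sqrt{g_i}\big)^2d\lambda\le Cn^\delta|i|^{-1-\delta}.$$

**(C)** $\psi(0+)>-1$.

If all the $g_i$ are positive, then (B) and Kakutani's theorem show that the $\mu_n$ are equivalent. With $m=\mu$, (2.1) is then (1.1) for a nonsingular Bernoulli shift. We allow zeros in order to include the Mittag–Leffler case.

The function $\psi$ is convex, with $\psi(1)=0$. It is also analytic on $(0,\infty)$. Indeed, for $z$ in a compact subset of $\{\operatorname{Re}z>0\}$ and $a$ large,
$$|y^z-1-z(y-1)|\le C(y^a-1)^2,\qquad y\ge0 .$$
By (A), $|i|\int(g_i^a-1)^2d\lambda$ is bounded, so Vitali's theorem applies. It also gives
$$\psi'(1)=\lim_{i\to\infty}i\int(g_i\log g_i+g_{-i}\log g_{-i})\,d\lambda .$$

Define
$$\phi(q)=\frac{1+\psi(q)}{q},\qquad q>0 .$$
Then $q^2\phi'(q)=q\psi'(q)-\psi(q)-1$. This function is negative near $0$ by (C), and it is either constant or strictly increasing. So there is $q_c\in(0,\infty]$ such that $\phi$ decreases strictly on $(0,q_c)$ and increases strictly on $(q_c,\infty)$. Note that $\phi(1)=1$, and that $q_c-1$ has the sign of $1-\psi'(1)$.

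The parameters fall into three phases.

- **Chaos phase:** $\alpha>1$ and $\phi(p)>1$, or $\alpha\le1$ and $p<q_c$.
- **Lévy phase:** $\alpha>1$ and $\phi(p)\le1$, or $\alpha\le1$ and $q_c<1$.
- **Frozen phase:** $\alpha\le1$ and $1\le q_c\le p$.

In the chaos phase $p<q_c$, and by continuity
$$\phi(pr)<\phi(p)\quad\text{for some } r\in(\max(1,\alpha),2]. \tag{2.3}$$

Finally, for $q>0$ let
$$G_i=\frac{g_i^q}{\int g_i^q\,d\lambda},\qquad \mu^{(q)}=\bigotimes_jG_{-j}\lambda,\qquad \kappa_n(q)=\prod_{|i|\le n}\int g_i^q\,d\lambda,\qquad c_n(q)=n\kappa_n(q).$$
By (A), $c_n(q)$ is regularly varying with index $1+\psi(q)$. We write $c_n=c_n(p)$.

## 3. The limiting process

Fix an integer $K\ge4$. For $0\le t\le K/2$ and $0<\varepsilon<1$, consider under $\lambda^{\mathbb Z}$ the variables
$$V_{n,K}(t,\varepsilon)=\prod_{|j|\le Kn,\ |j-\lfloor nt\rfloor|\ge\lfloor\varepsilon n\rfloor}g_{\lfloor nt\rfloor-j}(x_j).$$

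**Lemma 3.1.** *The field $V_{n,K}$ converges in finite-dimensional distributions to a field $V_K\ge0$. Its law is determined by*
$$E\prod_iV_K(t_i,\varepsilon_i)^{s_i}=\exp\int_{-K}^K\Psi\big((t_i-v)_{i\in J(v)};(s_i)_{i\in J(v)}\big)\,dv,\qquad s_i>0, \tag{3.1}$$
*where $J(v)=\{i:|t_i-v|>\varepsilon_i\}$ and $\Psi(\emptyset)=0$. For $q>0$, the map $t\mapsto V_K(t,\varepsilon)^q$ is continuous in $L^2$.*

*Proof.* A mixed moment of $V_{n,K}$ is a product over the sites. Its logarithm is asymptotically a Riemann sum, which converges by (A) to the integral in (3.1). This gives tightness, and every subsequential limit satisfies (3.1).

For each subset of the coordinates, these moments determine the joint law of those coordinates on the event that they are all positive. Inclusion–exclusion then determines the whole law. Continuity follows by expanding the square and using (3.1). ∎

We use a version of $V_K$ that is measurable in $t$.

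**Theorem 3.2.** (a) *For $0<q<q_c$ there is an atomless random measure $\zeta_K^{(q)}$ on $[0,\lfloor K/2\rfloor]$ such that*
$$\zeta_K^{(q)}[0,t]=\lim_{\varepsilon\to0}\ \varepsilon^{\psi(q)}\int_0^tV_K(u,\varepsilon)^q\,du\qquad\text{in }L^1 .$$
*Its mean measure has density $(K+u)^{\psi_+(q)}(K-u)^{\psi_-(q)}$.*

(b) *Assume the chaos phase. Let $Z$ be an S$\alpha$S random measure whose control measure is the probability measure underlying $V_K$. As $K\to\infty$, the processes*
$$Y_K(t)=\int\zeta_K^{(p)}[0,t]\,dZ$$
*converge in finite-dimensional distributions to a nondegenerate S$\alpha$S process $Y_{\alpha,\Psi}$. This process has continuous paths and stationary increments, and it is self-similar with exponent*
$$H=1+\psi(1/\alpha).$$

We call $Y_{\alpha,\Psi}$ the *chaos fractional S$\alpha$S motion*. Part (a) is proved in Section 6 and part (b) in Section 7.

## 4. Some ergodic theory

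Let $\omega_k$ be the density of the absolutely continuous part of $\mu_k$ with respect to $\mu$. Then $\omega_0=1$, and $w_{j+k}/w_j=\omega_k\circ T^j$ holds $\mu_j$-a.e. This gives the change of root formula
$$\int w_j\,\Phi\big((w_{j+k}/w_j)_k,\,T^jx\big)\,dm=E_\mu\Phi\big((\omega_k)_k,\,x\big). \tag{4.1}$$

Suppose that the $\mu_k$ are equivalent. Then $T$ is conservative if $\sum_{k\ge0}\omega_k=\infty$ a.s., and dissipative if $\sum_{k\in\mathbb Z}\omega_k<\infty$ a.s. An ergodic $T$ is of type III if it preserves no $\sigma$-finite measure equivalent to $\mu$.

The ergodic sums appropriate to a nonsingular map are the Hurewicz sums $\sum_k\omega_kf_k$. A sequence converges *strongly in distribution* if it has the same weak limit under every probability measure $\nu\ll\mu$. See Aaronson (1997) for these notions.

## 5. Central limit theorem associated with Bernoulli flows

Let $\sigma_n$ be the scale parameter of $S_n$, and let $L_\alpha$ be the standard S$\alpha$S Lévy motion.

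**Theorem 5.1.** *Assume* (A)–(C), *and let $(X_n)$ be given by* (2.1) *with $f$ quasi-local.*

(i) *In the chaos phase,*
$$c_n^{-1}S_{\lfloor n\cdot\rfloor}\Rightarrow\mu^{(p)}(f)\,Y_{\alpha,\Psi}\qquad\text{in }D[0,\infty)\text{ with the }J_1\text{ topology}.$$

(ii) *Assume the Lévy phase, excluding the case $\alpha>1$, $\phi(p)=1$. Then $n^{-1/\alpha}S_{\lfloor n\cdot\rfloor}\Rightarrow\sigma(f)L_\alpha$ in finite-dimensional distributions, where*
$$\sigma(f)^\alpha=E_\mu\frac{|\sum_{k\in\mathbb Z}f_k\omega_k^p|^\alpha}{\sum_{k\in\mathbb Z}\omega_k^p}<\infty .$$

(iii) *If $\alpha>1$, $\phi(p)=1$ and $\inf f>0$, then $\sigma_n^{-1}S_{\lfloor n\cdot\rfloor}\Rightarrow L_\alpha$ in finite-dimensional distributions, and*
$$\sigma_n^\alpha\asymp n\sum_{k\le n}c_k^\alpha/k^2 .$$

(iv) *In the frozen phase, if $\inf f>0$, then $\log\sigma_n/\log n\to\phi(q_c)/\alpha$.*

**Remark 5.2.** The kernel enters (i) only through its mean under $\mu^{(1/\alpha)}$. This measure is in general singular with respect to $\mu$, which is why we ask for some regularity of $f$.

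**Remark 5.3.** We do not identify a limit in the frozen phase. The results of Madaule, Rhodes and Vargas (2016) on supercritical chaos suggest a pure jump limit in the interior of that phase. We also treat only stable random measures $M$.

**Example 5.4 (coins).** Let $\lambda$ be uniform on $S=\{-1,1\}$, and put $a(u)=\gamma_\pm|u|^{-1/2}$ for $\pm u>0$. Let $g_i(x)=1+a_ix$, where $|a_i|<1$ and $a_i=a(i)$ for large $|i|$. Then (B) holds with $\delta=2$, and a Taylor expansion gives (A) with
$$\Psi(u;s)=\tfrac12\Big(\sum s_ia(u_i)\Big)^2-\tfrac12\sum s_ia(u_i)^2 .$$
With $\gamma^2=\gamma_+^2+\gamma_-^2>0$ we get
$$\psi(q)=\tfrac12\gamma^2q(q-1),\qquad q_c=\sqrt2/\gamma,\qquad \kappa_n(q)\sim Cn^{\psi(q)}.$$
Theorem 5.1 now yields the table in the Introduction.

By (3.1), $V_K(t,\varepsilon)$ is the mean-one exponential of the Wiener integral
$$\int_{|v|\le K,\ |t-v|>\varepsilon}a(t-v)\,dB_v .$$
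As $\varepsilon\to0$, the covariance of this integral becomes $\gamma^2\log(1/|t-t'|)+O(1)$. So, up to a deterministic density, $\zeta_K^{(p)}$ is a Gaussian multiplicative chaos with parameter $\gamma/\alpha$; see Shamov (2016).

Corollary 6.7 below shows that the flow is conservative for $\gamma^2<2$ and dissipative for $\gamma^2>2$. In the first case it is of type III$_1$ (Kosloff, 2014; Björklund, Kosloff and Vaes, 2021). The one-sided marginals $\frac12+c/\sqrt k$ were introduced by Vaes and Wahl (2018), and Kosloff and Soo (2022) proved that they have a critical value of $c$. That value is therefore $1/\sqrt2$.

For $\alpha<1$, the growth exponent of the sums reaches $1/\alpha$ exactly at this transition. For $\alpha>1$, the chaos limit persists through the transition, into the dissipative range $2<\gamma^2<2\alpha$.

**Example 5.5 (cascades and cutouts).** Let a point of $S$ be a pair $(\varrho,y)$ with independent components. Here $\varrho$ is a nonnegative integer with $\lambda(\varrho>i)=\theta/(i+1+\theta)$, and $y\ge0$ has all moments. Let $g_i=1$ for $i<0$. For $i\ge0$ let $g_i$ be proportional to $1+(y-1)\mathbf 1\{\varrho>i\}$. Then (B) holds with $\delta=1$, and for positive $u_i$, (A) holds with
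$$\Psi(u;s)=\theta\int_0^\infty\big(Ey^{\sum_i s_i\mathbf 1\{z>u_i\}}-1\big)\frac{dz}{z^2}-\theta(Ey-1)\sum_i\frac{s_i}{u_i},$$
where $0^0=1$. Negative $u_i$ are simply omitted. The measure $\zeta_K^{(q)}$ is a compound Poisson cascade.

Taking products of base spaces preserves (A) and (B), and adds the functions $\Psi$. Combining the two examples, we obtain every exponent
$$\psi(q)=\tfrac12\gamma^2q(q-1)+\int_{[0,\infty)}\big(y^q-1-q(y-1)\big)\,\Pi(dy),$$
where $\Pi$ is a finite measure with all moments and $\Pi\{0\}<1$.

Now take $y=0$ and $\theta=1-\beta$, with $0<\beta<1$. Then $\psi(q)=(1-\beta)(q-1)$. Every $\alpha$ lies in the chaos phase, and $H=\beta+(1-\beta)/\alpha$. Put
$$A_k=\{\varrho_j\le k-j\text{ for all }j\le k\},\qquad u_n=\prod_{i=0}^{n-1}\lambda(\varrho\le i)\sim Cn^{\beta-1}.$$
Since $u_{n+1}/u_n\to1$, the measures $\mu_k$ and $\mu_l$ agree on $A_k\cap A_l$. So there is an invariant $\sigma$-finite measure $m$ with $w_k=\mathbf 1_{A_k}$.

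Under $\mu$, the set $\{k\ge0:x\in A_k\}$ is a renewal process with renewal sequence $(u_k)$. It is the discrete form of the cutout set of Fitzsimmons, Fristedt and Shepp (1985). Thus, for $f=1$, (2.1) is the process of Example 5.5 in Owada and Samorodnitsky (2015), for the associated renewal chain. Their Theorem 5.1 says that its normalized sums converge to the $\beta$-Mittag–Leffler fractional S$\alpha$S motion. Hence $Y_{\alpha,\Psi}$ is a constant multiple of that process.

## 6. Distributional results in ergodic theory

Fix an integer $L\ge2$. We work with the times $0\le k\le Ln$ and with integers $K\ge2L$. Constants may depend on $L$. We first choose a dominating measure under which the distant sites have little effect.

**Lemma 6.1.** *There is a product probability measure $P=P_{n,K}$, with marginal $\lambda$ at each site $|j|\le Kn$, such that for $0\le k\le Ln$*
$$w_k:=\frac{d\mu_k}{dP}=R_k\prod_{|j|\le Kn}g_{k-j}(x_j).$$
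*Here $R_k$ depends only on the sites $|j|>Kn$. For each $s>0$, uniformly in $n$ and $k$,*
$$ER_k^s=1+O(K^{-\delta}),\qquad\text{and hence}\qquad\|R_k^s-1\|_2=O(K^{-\delta/2}). \tag{6.1}$$

*Proof.* For $|j|>Kn$ let $\bar g_j=\max_{0\le k\le Ln}g_{k-j}$ and $\hat g_j=\bar g_j/\int\bar g_j\,d\lambda$. Give the site $j$ the marginal $\hat g_j\lambda$.

Put $e_j=C(Ln)^\delta|j|^{-1-\delta}$, so that $\sum_{|j|>Kn}e_j=O(K^{-\delta})$. By (B), in $L^2(\lambda)$,
$$\|\sqrt{\bar g_j}-\sqrt{g_{k-j}}\|\le2\sqrt{e_j},\qquad \|\sqrt{\hat g_j}-\sqrt{\bar g_j}\|=\|\sqrt{\bar g_j}\|-1\le\sqrt{e_j}.$$
Therefore $\rho_j=g_{k-j}/\hat g_j$ is bounded by a constant. Under $P$ it has mean one, and $E(\sqrt{\rho_j}-1)^2\le9e_j$.

On bounded sets, $|\rho^s-1-s(\rho-1)|\le C_s(\sqrt\rho-1)^2$. Hence $|E\rho_j^s-1|\le C_se_j$. The partial products of $R_k=\prod_j\rho_j$ thus form a martingale that is bounded in every $L^s$. Its limit is the required density, and (6.1) follows. ∎

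From now on $E$ refers to $P$. Fix $q>0$ and define
$$W_k=\prod_{|j|\le Kn}G_{k-j}(x_j),\qquad \kappa_{n,k}=\prod_{|j|\le Kn}\int g_{k-j}^q\,d\lambda .$$
Let $W_k^b$ be the part of the product $W_k$ with $|j-k|\ge b$. Then
$$EW_k=1,\qquad w_k^q=R_k^q\,\kappa_{n,k}W_k,\qquad \kappa_{n,k}\asymp\kappa_n(q).$$
Until the end of Proposition 6.4, constants may also depend on $K$.

By (A), $\int(G_i-1)^2d\lambda\le C/(1+|i|)$. If $|k-l|\ge b\ge1$, every site is at distance at least $b/2$ from $k$ or from $l$. By the Cauchy–Schwarz inequality, for any finite set $J$ of sites,
$$\prod_{j\in J}\int G_{k-j}G_{l-j}\,d\lambda\le\exp\Big(C\sum_{j\in J}\frac{1}{\sqrt{(1+|k-j|)(1+|l-j|)}}\Big)\le\exp\big(C\sqrt{|J|/b}\big). \tag{6.2}$$

Suppose now that $q<q_c$, and choose $r\in(1,2]$ with $\phi(qr)<\phi(q)$. This inequality says that $\tau=\psi(qr)-r\psi(q)<r-1$. Fix $0<\eta<r-1-\tau$.

We have $\int G_i^r\,d\lambda\ge1$ for all $i$, and $\int G_i^r\,d\lambda\int G_{-i}^r\,d\lambda=1+(\tau+o(1))/i$ as $i\to\infty$. Let $1\le b\le Ln$, and let $F$ be any subproduct of $W_k$ over sites with $|j-k|\ge b$. Then
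$$EF^r\le C(n/b)^{r-1-\eta}. \tag{6.3}$$
The same bound, with $b=1$, holds for $W_k$ itself.

**Lemma 6.2.** *For every interval $I\subset\{0,\dots,Ln\}$,*
$$E\Big(\frac1n\sum_{k\in I}W_k\Big)^r\le C\Big(\frac{|I|}n\Big)^{1+\eta}.$$

*Proof.* For dyadic $b\ge1$, let $Z_{k,b}$ be the sum of the $W_l$ with $l\in I$ and $b\le|l-k|<2b$. Since $r-1\le1$,
$$E\Big(\sum_{k\in I}W_k\Big)^r\le\sum_{k\in I}\Big(EW_k^r+\sum_{b<|I|}E\big[W_kZ_{k,b}^{r-1}\big]\Big).$$

Fix $k$ and $b$. Write $W_l=U_lF_l$, where $U_l$ is the product over the sites within distance $4b$ of $k$. By (6.2), $EU_kU_l\le C$ for the $l$ occurring in $Z_{k,b}$.

Condition on the other sites and apply Jensen's inequality under the probability measure $U_k\,dP$. Then apply the inequalities of Hölder and Minkowski, and (6.3). This gives
$$E\big[W_kZ_{k,b}^{r-1}\big]\le CE\Big[F_k\Big(\sum_lF_l\Big)^{r-1}\Big]\le C\|F_k\|_r\Big(\sum_l\|F_l\|_r\Big)^{r-1}\le Cn^{r-1}(b/n)^\eta .$$
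Also $EW_k^r\le Cn^{r-1-\eta}$. Sum over $b$ and $k$. ∎

The next lemma is a law of large numbers: the sites close to $k$ can be averaged out.

**Lemma 6.3.** *Let $f$ be a bounded function of finitely many sites, let $|h_k|\le1$ be constants, and let $b=\lfloor\varepsilon n\rfloor$. For each $\varepsilon\in(0,1)$ and all large $n$,*
$$E\Big|\frac1n\sum_{k=1}^{Ln}h_k\big(f_kW_k-\mu^{(q)}(f)W_k^b\big)\Big|\le e(\varepsilon),$$
*where $e(\varepsilon)\to0$ as $\varepsilon\to0$.*

*Proof.* Take $n$ so large that $f$ depends only on the sites $|j|<b$. Put $\Delta_k=f_kW_k-\mu^{(q)}(f)W_k^b$. Integrating $\Delta_k$ over the sites $|j-k|<b$ gives zero.

Cut $\{1,\dots,Ln\}$ into consecutive blocks $I$ of length $b$, the last one possibly shorter. Let $I^+$ be the set of sites at distance less than $b$ from $I$. Put $N=4+\lceil\log^2(2/\varepsilon)\rceil$, and divide the blocks into $N$ classes according to their position modulo $N$. Within a class, the sets $I^+$ are disjoint.

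For $k\in I$ write $\Delta_k=B_k\Delta_k'$. Here $B_k$ is the product of the $G_{k-j}(x_j)$ over the sets $\tilde I^+$, where $\tilde I$ runs through the other blocks in the class of $I$. The variables $B_k$ and $\Delta_k'$ are independent. Moreover $EB_k=1$, and
$$EB_k^2\le\exp\Big(C\sum_{1\le l\le Ln/b}\frac1{lN}\Big)\le1+\frac{C\log(2/\varepsilon)}N .$$
Since $E|\Delta_k'|\le2\|f\|_\infty$, we obtain
$$E|\Delta_k-\Delta_k'|\le C\big(\log(2/\varepsilon)/N\big)^{1/2}. \tag{6.4}$$

Fix a class, and condition on the sites outside all of its sets $I^+$. The variables $D_I=\sum_{k\in I}h_k\Delta_k'$ are then independent and centred.

Each $D_I$ is a conditional expectation of $\sum_{k\in I}h_k\Delta_k$. Also $|\Delta_k|\le\|f\|_\infty(W_k+W_k^b)$. So Lemma 6.2, (6.3) and Minkowski's inequality give $E|D_I|^r\le Cn^r\varepsilon^{1+\eta}$. By the inequality of von Bahr and Esseen (1965), summing over the class,
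$$E\Big|\sum_ID_I\Big|^r\le2\sum_IE|D_I|^r\le Cn^r\varepsilon^\eta .$$
Adding the $N$ classes and using (6.4), we may take $e(\varepsilon)=CN\varepsilon^{\eta/r}+C(\log(2/\varepsilon)/N)^{1/2}$. ∎

For quasi-local $f$ define
$$\tilde A_n^f(t)=\frac1{c_n(q)}\sum_{k=1}^{\lfloor nt\rfloor}f_k\,\kappa_{n,k}W_k,\qquad0\le t\le L .$$

**Proposition 6.4.** *Let $q<q_c$. Then Theorem* 3.2(a) *holds. Jointly for finitely many quasi-local $f$,*
$$\tilde A_n^f\Rightarrow\mu^{(q)}(f)\,\zeta_K^{(q)}[0,\cdot]\qquad\text{in }D[0,L].$$
*The suprema of these processes are bounded in $L^r$.*

*Proof.* The $L^r$ bound follows from Lemma 6.2. By uniform approximation we may assume that each $f$ depends on finitely many sites.

With $b=\lfloor\varepsilon n\rfloor$, we have
$$\kappa_{n,k}W_k^b=\kappa_{b-1}(q)\,V_{n,K}(k/n,\varepsilon)^q,\qquad \kappa_{b-1}(q)/\kappa_n(q)\to\varepsilon^{\psi(q)} .$$
The moment convergence in Lemma 3.1 is uniform in the time variables. Hence $V_{n,K}(\cdot,\varepsilon)^q$ is asymptotically equicontinuous in $L^2$. Approximating by Riemann sums on a fixed grid, we get
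$$\frac1{c_n(q)}\sum_{k=1}^{\lfloor nt\rfloor}\kappa_{n,k}W_k^b\ \Rightarrow\ \xi_\varepsilon(t):=\varepsilon^{\psi(q)}\int_0^tV_K(u,\varepsilon)^q\,du,$$
jointly for finitely many $t$ and $\varepsilon$.

Lemma 6.3 with $f=1$ and Fatou's lemma give
$$E|\xi_\varepsilon(t)-\xi_{\varepsilon'}(t)|\le C\big(e(\varepsilon)+e(\varepsilon')\big).$$
So $\xi_\varepsilon(t)$ has a limit $\xi(t)$ in $L^1$, and its mean is computed from (3.1). Lemma 6.3 and Theorem 3.2 of Billingsley (1999) then give the convergence of the finite-dimensional distributions of $\tilde A_n^f$.

By Lemma 6.2 and Fatou's lemma, $E|\xi(t)-\xi(s)|^r\le C|t-s|^{1+\eta}$. Hence $\xi$ has a continuous nondecreasing version, which defines $\zeta_K^{(q)}$.

Finally, partition $[0,L]$ into intervals of length about $\theta$. By Lemma 6.2, for large $n$, the largest increment of $\tilde A_n^1$ over these intervals has $r$th moment at most $C\theta^\eta$. The increments of $\tilde A_n^f$ are dominated by $\|f\|_\infty$ times those of $\tilde A_n^1$. This gives tightness. ∎

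**Lemma 6.5.** *Let $1/2<q<1$ and $a=1/q$. For all $b\ge1$,*
$$E_\mu\Big(\sum_{b\le|k|<2b}\omega_k^q\Big)^{a-1}\le C\,c_b(q)^a/b .$$
*In particular, if $\phi(q)<1$, then $E_\mu\big(\sum_{k\in\mathbb Z}\omega_k^q\big)^{a-1}<\infty$.*

*Proof.* Use $P_{b,4}$ with $L=2$, and let $Z=\sum_{b\le k<2b}w_k^q$. By (6.1) and (6.2),
$$Ew_0^q\le C\kappa_b(q),\qquad Ew_0^qZ\le Cb\,\kappa_b(q)^2 .$$
Since $1-q(a-1)=q$, formula (4.1) and Hölder's inequality give
$$E_\mu\Big(\sum_{b\le k<2b}\omega_k^q\Big)^{a-1}=E\big[w_0^qZ^{a-1}\big]\le(Ew_0^q)^{2-a}(Ew_0^qZ)^{a-1}\le C\,b^{a-1}\kappa_b(q)^a .$$
Negative $k$ are treated in the same way, with the root at $2b$.

The bound is regularly varying with index $\phi(q)-1$. For the last claim, sum over dyadic $b$, using $a-1<1$. ∎

We can now prove the counterpart, for these flows, of the theorem of Darling and Kac (1957). Suppose that $q_c>1$, and write $\zeta_K=\zeta_K^{(1)}$. Its mean is Lebesgue measure. Define a random element $\Lambda_K$ of $C[0,1]$ by
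$$EF(\Lambda_K)=E\int_0^1F\Big(\frac{\zeta_K[v,v+\cdot]}{\zeta_K[v,v+1]}\Big)\,\zeta_K(dv).$$
The denominator is positive for $\zeta_K$-a.e. $v$, because $\zeta_K$ is atomless. Thus $\Lambda_K$ is the normalized chaos seen from one of its typical points.

**Theorem 6.6 (Nonsingular Darling–Kac theorem).** *Assume* (A)–(C) *and $\psi'(1)<1$. Then $\Lambda_K$ converges weakly, as $K\to\infty$, to a continuous nondecreasing process $\Lambda$. For every $f\in L^1(\mu)$,*
$$Z_n^f(t):=\frac{\sum_{k=0}^{\lfloor nt\rfloor}\omega_kf_k}{\sum_{k=0}^n\omega_k}\ \Rightarrow\ \mu(f)\Lambda(t)$$
*strongly in distribution in $D[0,1]$.*

*Proof.* Take $q=1$ and $L=2$, so that $w_k=R_kW_k$. Let $u$ be a probability density with respect to $\mu$. Let $F$ be bounded by one and $1$-Lipschitz for the supremum norm. By (4.1),
$$E_\mu\big[uF(Z_n^f)\big]=\frac1n\sum_{j=1}^nE\big[w_ju_jF(Z_{n,j})\big],\qquad Z_{n,j}(t)=\frac{\sum_{k=j}^{j+\lfloor nt\rfloor}w_kf_k}{\sum_{k=j}^{j+n}w_k}. \tag{6.5}$$

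Let $u'$ and $f'$ be bounded functions of finitely many sites. Define $Z_{n,j}'$ in the same way as $Z_{n,j}$, with $W_k$ and $f'$ in place of $w_k$ and $f$. Put
$$\Theta_n=\frac1n\sum_{j=1}^nW_ju_j'F(Z'_{n,j}),\qquad \Delta=\sum_{k=1}^{2n}\big(|w_kf_k-W_kf_k'|+\|f'\|_\infty|w_k-W_k|\big).$$
On $\{w_j>0\}$ we have $\|Z_{n,j}-Z_{n,j}'\|_\infty\le\Delta/\sum_{k=j}^nw_k$. We also have the elementary inequalities
$$\min(2,z)\le\sqrt{2z},\qquad \sum_{j=1}^nw_j\Big(\sum_{k=j}^nw_k\Big)^{-1/2}\le2\Big(\sum_{k=1}^nw_k\Big)^{1/2}.$$
By the Cauchy–Schwarz inequality and (6.1), the difference between (6.5) and $E\Theta_n$ is at most
$$\|u-u'\|_{L^1(\mu)}+C\|u'\|_\infty\Big(\|f-f'\|_{L^1(\mu)}+(1+\|f'\|_\infty)K^{-\delta/2}\Big)^{1/2}. \tag{6.6}$$
The constant does not depend on $n$, $K$ or $F$.

Apply Proposition 6.4 to $(1,f',u')$, and use Skorokhod's representation to make the convergence uniform a.s. If $j/n\to v$ and $\zeta_K[v,v+1]>0$, then
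$$Z_{n,j}'\to\mu(f')\,\frac{\zeta_K[v,v+\cdot]}{\zeta_K[v,v+1]}\qquad\text{uniformly}.$$
Such $v$ form an open set of full $\zeta_K$-measure in $[0,1]$. The measures $d\tilde A_n^{u'}$ converge weakly to $\mu(u')\zeta_K$, and are dominated by $\|u'\|_\infty\,d\tilde A_n^1$. Together with the $L^r$ bound, this gives
$$E\Theta_n\to\mu(u')\,EF\big(\mu(f')\Lambda_K\big).$$

With $u=u'=f=f'=1$, (6.6) shows that the laws of $\Lambda_K$ are Cauchy in the bounded Lipschitz metric. So they converge. For general $u$ and $f$, let $K\to\infty$, then $f'\to f$, and then $u'\to u$ in (6.6). ∎

**Corollary 6.7.** *Suppose that all the $g_i$ are positive. The shift is conservative and ergodic if $\psi'(1)<1$, and dissipative if $\psi'(1)>1$.*

*Proof.* Let $\psi'(1)<1$. Then $Z_n^1(0)=1/\sum_{k=0}^n\omega_k$ tends to $\Lambda(0)=0$ in probability. Hence $\sum_{k\ge0}\omega_k=\infty$ a.s. If $B$ is invariant, then $Z_n^{\mathbf 1_B}(1)=\mathbf 1_B$ converges in law to the constant $\mu(B)$. So $B$ is trivial.

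If $\psi'(1)>1$, then $\phi(q)<1$ for some $q\in(1/2,1)$. By Lemma 6.5, $\sum_{k\in\mathbb Z}\omega_k^q<\infty$ a.s., and therefore $\sum_{k\in\mathbb Z}\omega_k<\infty$ a.s. ∎

## 7. Proof of the main theorem

Except in the proof of (iv), we take $q=p$.

For constants $a_k\ge0$, Jensen's inequality (if $\alpha\le1$) or Minkowski's inequality (if $\alpha>1$), together with (6.1), gives
$$E\Big(\sum_ka_k|R_k^p-1|\Big)^\alpha\le CK^{-\alpha\delta/2}\Big(\sum_ka_k\Big)^\alpha. \tag{7.1}$$
Here $C$ does not depend on $K$. Since $(R_k)$ is independent of $(W_k)$, we may apply (7.1) conditionally, with $a_k=\kappa_{n,k}W_k/c_n$.

**Proof of Theorem 5.1(i) and Theorem 3.2(b).** Choose $r$ as in (2.3).

*Finite-dimensional distributions.* Let $h$ be a step function on $(0,L]$, and put
$$D_n(h,f)=E\Big|c_n^{-1}\sum_kh(k/n)f_kw_k^p\Big|^\alpha,\qquad \tilde D_{n,K}(h,f)=E\Big|\int h\,d\tilde A_n^f\Big|^\alpha .$$
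By (2.2), $-D_n(h,f)$ is the logarithm of the characteristic function of $c_n^{-1}\sum h(k/n)X_k$ at $1$. It does not depend on $K$. Since $r>\alpha$, Proposition 6.4 gives
$$\tilde D_{n,K}(h,f)\to|\mu^{(p)}(f)|^\alpha\,E\Big|\int h\,d\zeta_K^{(p)}\Big|^\alpha\qquad(n\to\infty). \tag{7.2}$$

Let $\chi=1/\max(1,\alpha)$. By (7.1) and the triangle inequality,
$$\big|D_n(h,f)^\chi-\tilde D_{n,K}(h,f)^\chi\big|\le\Big(C\|h\|_\infty^\alpha\|f\|_\infty^\alpha\,K^{-\alpha\delta/2}\,\tilde D_{n,K}(1,1)\Big)^\chi. \tag{7.3}$$
Taking $h=f=1$ shows that $D_n(1,1)$ and $\tilde D_{n,K}(1,1)$ are within a factor of two of each other, for all $n$ and all large $K$.

Fix one such $K$. The limit in (7.2) for $h=f=1$ is positive and finite, so $D_n(1,1)$ is bounded away from zero and infinity. It follows that $\tilde D_{n,K}(1,1)$ is bounded uniformly in $n$ and large $K$. Hence the right side of (7.3) tends to zero as $K\to\infty$, uniformly in $n$.

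Therefore both limits below exist, and
$$\lim_{n\to\infty}D_n(h,f)=|\mu^{(p)}(f)|^\alpha\lim_{K\to\infty}E\Big|\int h\,d\zeta_K^{(p)}\Big|^\alpha .$$
This proves that $Y_{\alpha,\Psi}$ exists and is nondegenerate, and it proves the finite-dimensional convergence in (i). Stationarity of $(X_n)$ and regular variation of $(c_n)$ give stationary increments and $H$-self-similarity.

*Tightness.* Fix $K$ and assume $\|f\|_\infty\le1$. For a set of times $I$ put $A(I)=c_n^{-1}\sum_{k\in I}w_k^p$, and let $A=A(\{1,\dots,Ln\})$. Let $Q_n$ be the probability measure with $dQ_n=A^\alpha dP/D_n(1,1)$. Define
$$U_n(t)=\frac{1}{c_nA}\sum_{k=1}^{\lfloor nt\rfloor}f_kw_k^p .$$
By the LePage representation (Samorodnitsky and Taqqu, 1994, Section 3.10),
$$c_n^{-1}S_{\lfloor n\cdot\rfloor}\overset d=\big(C_\alpha D_n(1,1)\big)^{p}\sum_{i\ge1}\epsilon_i\Gamma_i^{-p}U_{n,i}(\cdot). \tag{7.4}$$
Here $C_\alpha$ is the stable tail constant, the $\epsilon_i$ are random signs, the $\Gamma_i$ are unit Poisson arrivals, and the $U_{n,i}$ are i.i.d. copies of $U_n$ under $Q_n$. The three sequences are independent.

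Partition the times into intervals $I$ of length about $\theta n$. Lemma 6.2, (6.1) and the conditional Minkowski inequality give $EA(I)^r\le C\theta^{1+\eta}$. Thus, for $z>0$ and large $n$,
$$Q_n\Big(\max_IA(I)>zA\Big)\le Cz^{-\alpha}E\max_IA(I)^\alpha\le Cz^{-\alpha}\theta^{\eta\alpha/r}.$$
So $(U_n)$ is tight, with continuous limit points. The same is then true of every finite partial sum of the series in (7.4).

To bound the tail of the series, choose a random time $v$ with probabilities $w_k^p/(c_nA)$. Then $U_n(t)=E[f_v\mathbf 1\{v\le nt\}\mid x]$. Apply Jensen's inequality, order the terms of the series by their random times, and apply Doob's inequality to the signs. This gives
$$E\Big[\sup_{t\le L}\Big|\sum_{i>N}\epsilon_i\Gamma_i^{-p}U_{n,i}(t)\Big|^2\ \Big|\ (\Gamma_i)\Big]\le4\sum_{i>N}\Gamma_i^{-2p}.$$
The right side does not depend on $n$, and it tends to zero a.s. as $N\to\infty$ because $2p>1$. Hence (7.4) is tight in $D[0,L]$, with continuous limit points. Since $L$ is arbitrary, the proof is complete. ∎

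**Proof of Theorem 5.1(ii).** Let $\Sigma=\sum_{k\in\mathbb Z}\omega_k^p\ge1$. If $\alpha>1$, Lemma 6.5 gives $E_\mu\Sigma^{\alpha-1}<\infty$. If $\alpha\le1$, apply that lemma with $\max(q_c,1/2)<q<1$. Since $q<p$, we get $\Sigma<\infty$ a.s.

Let $h$ be a step function on $(0,L]$. Insert the factor $1=\sum_jw_j^p/\sum_kw_k^p$, with both sums over $\{1,\dots,Ln\}$, and use (4.1):
$$\frac1n\int\Big|\sum_kh(k/n)f_kw_k^p\Big|^\alpha dm=\frac1n\sum_{j=1}^{Ln}E_\mu\frac{\big|\sum_kh((j+k)/n)f_k\omega_k^p\big|^\alpha}{\sum_k\omega_k^p}.$$
The inner sums on the right run over $1\le j+k\le Ln$. The integrand is at most $C\max(1,\Sigma^{\alpha-1})$.

Let $j/n\to t\in(0,L)$, where $t$ is a continuity point of $h$. By dominated convergence, the $j$th term tends to $|h(t)|^\alpha\sigma(f)^\alpha$. So the whole expression tends to $\sigma(f)^\alpha\int|h|^\alpha dt$. By (2.2), this proves (ii). ∎

**Proof of Theorem 5.1(iii).** Now $c_n^\alpha$ is regularly varying with index one. Also $p<q_c<1$, because $\phi(p)=\phi(1)$. Put
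$$a(I)=\sum_{k\in I}w_k^p,\qquad s_n=\int a(\{1,\dots,n\})^\alpha dm,\qquad \ell(n)=\sum_{k\le n}c_k^\alpha/k^2 .$$
Then $\sigma_n^\alpha\asymp s_n\ge n$. By (4.1) and Lemma 6.5,
$$s_n\le nE_\mu\Big(\sum_{|k|<n}\omega_k^p\Big)^{\alpha-1}\le Cn\ell(n).$$

For the matching lower bound, fix $K$ large. By (6.1) and the conditional Markov inequality, for any interval $I$,
$$P\Big(a(I)\ge\tfrac12\sum_{k\in I}\kappa_{n,k}W_k\ \Big|\ (W_k)\Big)\ge\tfrac34 .$$
The measure $\zeta_K^{(p)}$ is atomless and has positive mean. So for some $N\ge2$, with positive probability it charges two of the intervals $((i-1)/N,i/N]$, $1\le i\le N$.

Apply Proposition 6.4 at scale $Nn$, and split $\{1,\dots,Nn\}$ into $N$ blocks of length $n$. With probability bounded away from zero, two of the blocks satisfy $a(I)\ge c\,c_n$, for some constant $c>0$. Strict superadditivity of $z\mapsto z^\alpha$ gives
$$s_{Nn}\ge Ns_n+c'c_n^\alpha\qquad\text{for large }n,$$
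with $c'>0$. Iterating along the powers of $N$, and using the monotonicity of $s_n$, we get $s_n\asymp n\ell(n)$. By Karamata's theorem, $c_n^\alpha=o(\sigma_n^\alpha)$.

Next let $I$ and $J$ be disjoint intervals in $\{1,\dots,Ln\}$. Index each $j\in I$ by its distance $i$ from $J$. By (4.1) and Lemma 6.5, with $b$ dyadic,
$$\int a(I)\,a(J)^{\alpha-1}dm\le C\sum_{i\ge1}\ \sum_{i/2<b\le Ln}\frac{c_b^\alpha}b\le C\sum_{b\le Ln}c_b^\alpha\le Cc_n^\alpha .$$
For $1<\alpha<2$ we have
$$\big||x+y|^\alpha-|x|^\alpha-|y|^\alpha\big|\le C|x||y|^{\alpha-1}.$$
Hence, for a fixed number of consecutive intervals $I_i\subset\{1,\dots,Ln\}$ and real $\theta_i$,
$$\int\Big|\sum_i\theta_i\sum_{k\in I_i}f_kw_k^p\Big|^\alpha dm=\sum_i|\theta_i|^\alpha\sigma_{|I_i|}^\alpha+o(\sigma_n^\alpha). \tag{7.5}$$

The sequence $\sigma_n$ is increasing. Taking all $\theta_i=1$ in (7.5) therefore shows that $\sigma_{\lfloor nt\rfloor}^\alpha/\sigma_n^\alpha\to t$, first for rational $t$ and then for all $t$. Now (7.5) and (2.2) prove (iii). ∎

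**Proof of Theorem 5.1(iv).** Work under $P_{n,K}$ with $K$ fixed and large. All sums run over $1\le k\le n$. We have $\sigma_n^\alpha\asymp E(\sum w_k^p)^{1/p}$. Since $1\le q_c\le p$, monotonicity of the $\ell^q$ norms and Jensen's inequality give
$$\sigma_n^\alpha\le CE\Big(\sum w_k^{q_c}\Big)^{1/q_c}\le C\,c_n(q_c)^{1/q_c}=n^{\phi(q_c)+o(1)} .$$

For the lower bound, take $0<q'<q<q_c$. By (6.1) and Lemma 6.2, $\sum w_k^q/c_n(q)$ has mean bounded away from zero and is bounded in $L^r$ for some $r>1$. So it exceeds some $c>0$ with probability at least $c$. By Markov's inequality, $\sum w_k^{q'}\le Cc_n(q')$ with probability at least $1-c/2$.

On the intersection of these two events,
$$\max_kw_k^{\,q-q'}\ge\frac{\sum w_k^q}{\sum w_k^{q'}}\ge c'\,\frac{\kappa_n(q)}{\kappa_n(q')} .$$
Since $\sigma_n^\alpha\ge c''E\max_kw_k$, we obtain
$$\liminf_{n\to\infty}\frac{\log\sigma_n^\alpha}{\log n}\ge\frac{\psi(q)-\psi(q')}{q-q'} .$$
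As $q'$ and $q$ increase to $q_c$, the right side tends to $\psi'(q_c)$. This equals $\phi(q_c)$, because $\phi'(q_c)=0$. ∎
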